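\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cM}{\mathscr M}
\newcommand{\PC}{\Pi_{\mathrm{cell}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Optimal order approximation of nonlinear SPDEs]{Optimal order approximation of nonlinear SPDEs with additive space-time white noise}
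\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate of strong approximation for reaction-diffusion equations on the circle with additive space-time white noise. Djurdjevac, Gerencs\'er and Kremp proved temporal rate almost $1$, and Anzeletti, Gerencs\'er and Kremp raised the spatial rate to almost $3/2$. We construct an explicit scheme with temporal rate $5/4$ and spatial rate $5/2$, with no loss of $\eps$, for one-sided Lipschitz nonlinearities of polynomial growth. From $n$ linear functionals of the noise, and in $O(n\log^3n)$ operations, it computes point values of the solution with error $O(n^{-5/6})$. For every non-affine $C^2$ nonlinearity in this class, no method using $n$ linear functionals, even adaptively chosen ones, has a smaller order of error.

\bigskip
\noindent{\sc Mathematics Subject Classification (2020): 60H15, 60H35, 65C30}
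\end{abstract}

\maketitle

\section{Introduction}

This paper is about the strong approximation of
\begin{equation}\label{eq:SPDE}
\partial_tu=\Delta u+f(u)+\xi
\end{equation}
on $[0,T]\times\T$, where $\xi$ is space-time white noise and $f:\R\to\R$. The standard example is the Allen--Cahn nonlinearity $f(u)=u-u^3$. A numerical method samples finitely many linear functionals of $\xi$ and processes them. We ask how small its error can be.

Let $M$ and $N$ be the temporal and spatial resolutions. Finite differences based on increments of the noise have error $M^{-1/4}+N^{-1/2}$ \cite{Gy}, and Davie and Gaines \cite{DG} showed that these samples allow nothing better. Jentzen and Kloeden \cite{JK} proposed to sample instead the Fourier modes of the stochastic convolution $O$ at the grid times. For nonlinear $f$, temporal rate almost $1/2$ was proved for such schemes in \cite{Je,Wa}. Djurdjevac, Gerencs\'er and Kremp \cite{DGK} then obtained the bound $M^{-1+\eps}+N^{-1/2+\eps}$ by stochastic sewing, together with a lower bound $M^{-1}+N^{-1/2}$ for these samples. They treat equations with derivatives in the nonlinearity in \cite{DGK2}.

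The best result for \eqref{eq:SPDE} that we know of is due to Anzeletti, Gerencs\'er and Kremp \cite{AGK}. They sample $O$ on a space-time grid and discretise only the more regular remainder $u-O$. For initial conditions of regularity almost $5/2$, this gives the error $M^{-1+\eps}+N^{-3/2+\eps}$ in the discrete $L^2$ norm. In terms of the number $n$ of samples, the rates of \cite{Gy}, \cite{DGK} and \cite{AGK} are, up to $\eps$, $n^{-1/6}$, $n^{-1/3}$ and $n^{-3/5}$.

Each of these improvements came from a new choice of samples, and the lower bounds just mentioned concern one fixed choice. For the equation with multiplicative noise $u\xi$, the barrier $n^{-1/6}$ holds for \emph{every} choice \cite[Theorem~3.1]{DG}. As noted in \cite{AGK}, no such bound was available for additive noise.

We show that the barrier for \eqref{eq:SPDE} is $n^{-5/6}$ and that it is attained. Theorem~\ref{thm:main} gives a scheme whose error at the grid points is of order
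\[
M^{-5/4}+N^{-5/2}.
\]
The supremum norm costs a factor $\sqrt{\log M}$. The hypotheses are weaker than those of both main theorems of \cite{DGK}. Theorem~\ref{thm:lower} shows that the two exponents, the rate $n^{-5/6}$ and the logarithm are all optimal. As a by-product, Theorem~\ref{thm:old} attains the lower bound of \cite{DGK}, with their samples, without the loss of $\eps$.

The exponent can be guessed as follows. Cut the domain into about $N^3$ cells of size $N^{-2}\times N^{-1}$, and observe a few functionals per cell. The unobserved part $Y$ of $O$ has size $N^{-1/2}$ and is nearly independent from cell to cell. Expand $f(u)$ in powers of $Y$. The linear term almost cancels after integration if the observations include first moments in time. The mean of the quadratic term can be computed and added to the drift. Its fluctuation cannot be recovered: it consists of $N^3$ nearly independent contributions of size $N^{-3}\cdot N^{-1}$, which add up to $N^{-5/2}$.

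The upper bound has two ingredients, and does not use sewing. First, we replace $Y$ by an independent copy and show, with the Gaussian rotation argument of Maurey and Pisier \cite{Pi}, that $u-O$ moves by only $N^{-5/2}$. Averaging over the copy gives an equation that involves only the observed noise. Second, we solve this equation by integrating the linearisation of $f$ exactly on each cell and estimating the remainder from one random point. For the lower bound we show that, in $N^3$ suitable directions, the solution is close to a diagonal quadratic form of the noise.

Several ideas are borrowed. Keeping $O$ exact and approximating only the remainder is the principle of \cite{JK,AGK}. First moments of the noise in time are familiar from order $3/2$ schemes for SDEs \cite{KP}. Stratified random quadrature goes back to \cite{Ha}. It is combined with control variates for ODEs in \cite{HM}, and random quadrature is used for SPDEs in \cite{KW}. That a second-order Wiener functional cannot be recovered from few linear measurements underlies the lower bounds of \cite{DG,Di}. Lower bounds by conditional resampling of the noise appear in \cite{MY}.

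We close with some limitations. Our scheme is more elaborate than those of \cite{DGK,AGK}, and we have not tested it numerically. Its operation count exceeds the number of samples by a factor $\log^3n$, which we have not tried to reduce. Other boundary conditions, and the equations of \cite{DGK2}, are left open.

\section{Set-up and Statement}\label{sec:setup}

Let $\T=\R/\mathbb Z$ and $D=[0,T]\times\T$, with points $z=(t,x)$ and $z'=(s,y)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(D)$, and $\|\cdot\|_\infty$ for the supremum norm. The noise is a centred Gaussian family $(\xi(g))_{g\in L^2(D)}$ with $\E\xi(g)\xi(g')=\langle g,g'\rangle$. Let $P_t=e^{t\Delta}$ have kernel $p_t$, and put
\[
\Gamma_z(s,y)=\one_{s<t}\,p_{t-s}(x-y),\qquad \I g(z)=\langle\Gamma_z,g\rangle,\qquad O(z)=\xi(\Gamma_z),\qquad Z_t=P_tu_0+O_t.
\]
The mild solution of \eqref{eq:SPDE} with initial condition $u_0$ is
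\begin{equation}\label{eq:mild}
u=Z+v,\qquad\text{where}\quad v=\I f(Z+v).
\end{equation}

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(a)] $f\in C^1(\R)$, and there are $K\ge1$ and $m\ge0$ such that for all $a,b\in\R$
\[
|f(0)|+|f'(0)|\le K,\qquad f'(a)\le K,\qquad |f'(a)-f'(b)|\le K(1+|a|^m+|b|^m)|a-b|.
\]
\item[(b)] $u_0$ is independent of $\xi$, and $\E\|u_0\|^p_{C^{1/2}(\T)}\le\cM(p)<\infty$ for all $p\ge1$.
\end{enumerate}
\end{assumption}

Each of \cite[Assumptions 2.1 and 2.3]{DGK} implies this assumption.

We now define the scheme. Let $M\ge4$, $N=\lfloor\sqrt M\rfloor$, $h=T/M$, $t_k=kh$ and $x_i=i/N$. Let $\Pi_N$ be the projection onto the Fourier modes $|j|\le N$. Let $S_N$ be the Fourier multiplier $\chi(j/N)$, where $\chi$ is a fixed smooth even function, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$.

\emph{The samples.} Let $H\subset L^2(D)$ consist of the functions that on each step $[t_k,t_{k+1})$ have the form $g_1(x)+tg_2(x)$, with real trigonometric polynomials $g_1,g_2$ of degree at most $N$. The scheme observes $\xi$ on $H$, which amounts to $2M(2N+1)$ independent standard Gaussian variables. With $\Pi_H$ the orthogonal projection onto $H$, set
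\[
O^H(z)=\xi(\Pi_H\Gamma_z),\qquad Z^H_t=S_NP_tu_0+O^H_t,\qquad\sigma(t)=\|(1-\Pi_H)\Gamma_z\|_2^2.
\]
Thus $O^H$ solves the heat equation driven by the projected noise, and $\sigma(t)$ is the variance of $(O-O^H)(z)$. It does not depend on $x$, because $H$ is translation invariant in space.

\emph{The cells.} On each cell $c=[t_k,t_{k+1})\times[x_i,x_{i+1})$, let $q_{c,1},\dots,q_{c,4}$ be the Legendre basis of $\operatorname{span}\{1,x,x^2,t\}$, orthonormal for the normalised Lebesgue measure on $c$. These functions are bounded by $\sqrt5$. Let $\PC$ be the orthogonal projection onto this span, applied cell by cell. For each $c$, draw a uniform point $z_c=(s_c,y_c)\in c$ and a standard Gaussian $\eta_c$. All of these are independent of each other and of $(u_0,\xi)$.

\emph{The recursion.} We construct an approximation $w$ of $v$, starting from $w_0=0$. Given $w_{t_k}$, define on each cell $c=[t_k,t_{k+1})\times[x_i,x_{i+1})$
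\begin{align}
a_c&=(Z^H+w)(t_k,x_i),& U^\circ_t&=Z^H_t+P_{t-t_k}w_{t_k}+(t-t_k)f(a_c),\label{eq:pred}\\
\Xi_c&=U^\circ(z_c)+\sqrt{\sigma(s_c)}\,\eta_c,& R_c&=f(\Xi_c)-f(a_c)-f'(a_c)(\Xi_c-a_c),\label{eq:sample}
\end{align}
and the polynomial
\begin{equation}\label{eq:F}
\tilde F=f(a_c)+f'(a_c)(\PC U^\circ-a_c)+R_c\sum_{\alpha=1}^4q_{c,\alpha}(z_c)\,q_{c,\alpha}.
\end{equation}
Put $F=\tilde F$ on $c$ if the root mean square of $\tilde F$ over $c$ is at most $N$, and $F=0$ on $c$ otherwise. Finally, set
\begin{equation}\label{eq:w}
w_t=P_{t-t_k}w_{t_k}+\int_{t_k}^tS_NP_{t-s}F_s\,ds,\qquad t\in[t_k,t_{k+1}].
\end{equation}
In mild form, $w=S_N\I F$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. For every $p\in[1,\infty)$ there is $C=C(T,p,K,m,\cM)$ such that, for all $M\ge4$,
\begin{align}
\sup_{z\in D}\big(\E|u(z)-Z(z)-w(z)|^p\big)^{1/p}&\le CM^{-5/4},\label{eq:main1}\\
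\big(\E\|u-Z-w\|_\infty^p\big)^{1/p}&\le CM^{-5/4}\sqrt{\log M}.\label{eq:main2}
\end{align}
Consequently, for every $N'\ge2$,
\begin{equation}\label{eq:main3}
\Big(\E\sup_{t\in[0,T]}\|u_t-S_{N'}Z_t-w_t\|_{L^\infty(\T)}^p\Big)^{1/p}\le C\Big(M^{-5/4}\sqrt{\log M}+(N')^{-1/2}\sqrt{\log N'}\Big).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:upper}. The bound \eqref{eq:main3} has the form of \cite[Theorems 2.2 and 2.7]{DGK}. Its second term comes only from truncating $Z$, and it is absent if $Z$ is sampled at the output points, as in \cite{AGK}. Note that $M^{-5/4}\asymp N^{-5/2}$. Given $M_0$ time steps and $N_0$ modes, the choice $M=\min(M_0,N_0^2)$ gives the error $M_0^{-5/4}+N_0^{-5/2}$.

\begin{remark}\label{rem:cost}
The values of $Z+w$ at all grid points $(t_k,x_i)$ depend on $n=O(MN)$ linear functionals of $\xi$, and $M^{-5/4}\asymp n^{-5/6}$. They can be generated with $O(n)$ evaluations of $f$ and $f'$ and $O(n\log^3n)$ further operations, up to errors that do not affect the theorem. Details are in the Appendix.
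\end{remark}

The same recursion can be run with the samples of \cite{JK,DGK}. Let $H_0$ consist of the functions that on each step $[t_k,t_{k+1})$ have the form $P_{t_{k+1}-t}\,g$, with $g$ a real trigonometric polynomial of degree at most $N$. Observing $\xi$ on $H_0$ is the same as observing $\Pi_NO_{t_k}$ for $k\le M$.

\begin{theorem}\label{thm:old}
Let Assumption~\ref{ass} hold, and define $w$ with $H_0$ in place of $H$. For every $p\in[1,\infty)$ there is $C=C(T,p,K,m,\cM)$ such that, for all $M\ge4$ and $N'\ge N$,
\[
\sup_{t\in[0,T]}\big(\E\|u_t-\Pi_{N'}Z_t-w_t\|^p_{L^2(\T)}\big)^{1/p}\le C\big(M^{-1}+(N')^{-1/2}\big).
\]
\end{theorem}

This is exactly the order of the lower bound in \cite[Proposition 2.9]{DGK}. The auxiliary variables are not responsible for either improvement: by Jensen's inequality, averaging $w$ over $(z_c,\eta_c)$ increases none of the errors.

We turn to lower bounds. Let $\vartheta$ be any random element that is independent of $\xi$ and determines $u_0$. It represents the initial condition and any auxiliary randomness. Let $\cG$ be the $\sigma$-algebra generated by $\vartheta$ and one of the following, where $n,M,N$ are now arbitrary positive integers.
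\begin{enumerate}
\item[(A)] $n$ values $\xi(g_1),\dots,\xi(g_n)$, where each $g_l\in L^2(D)$ may depend measurably on $\vartheta$ and on the earlier values.\footnote{For random $g$, we define $\xi(g)$ by the series $\sum_l\langle g,e_l\rangle\xi(e_l)$ in a fixed orthonormal basis, and as $0$ if the series diverges.} We set $\delta=n^{-5/6}$.
\item[(B)] $M$ complete spatial profiles, each of the form $\int O_t\,\nu(dt)$ or $\int g(t)\,\xi(dt,\cdot)$. We set $\delta=M^{-5/4}$.
\item[(C)] $N$ complete trajectories of the form $t\mapsto\int O_t(x)\,\nu(dx)$. We set $\delta=N^{-5/2}$.
\end{enumerate}
In (B) and (C), the $\nu$ are deterministic finite signed measures, and the $g\in L^2([0,T])$ are deterministic. The field $w$ of Theorem~\ref{thm:main} uses information of all three types, with $2M(2N+1)$ values, $2M$ profiles or $2N+1$ trajectories.

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass} hold, and let $\cG$ and $\delta$ be as in \textup{(A)}, \textup{(B)} or \textup{(C)}.
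\begin{enumerate}
\item[(i)] Let $f\in C^2$ be not affine, and let $\mu$ be a probability measure on $\T$. Then every $\cG$-measurable random variable $\tilde\Phi$ satisfies
\[
\E\Big|\int_\T u_T\,d\mu-\tilde\Phi\Big|\ge c_0\,\delta.
\]
\item[(ii)] Let $f$ be not constant. Then every $\cG$-measurable continuous field $\tilde v$ satisfies
\[
\E\|u-Z-\tilde v\|_\infty\ge c_0\,\delta\sqrt{\log(1/\delta)}.
\]
\end{enumerate}
The constant $c_0>0$ depends only on $T$, $f$, the law of $u_0$ and, in \textup{(i)}, on $\mu$.
\end{theorem}

The proof is in Section~\ref{sec:lower}. Since $O(T,x)$ is a single linear functional, \eqref{eq:main1} and part (i) with $\mu=\delta_x$ give the following.

\begin{corollary}
Let Assumption~\ref{ass} hold with $f\in C^2$ not affine, and let $x\in\T$ and $p\in[1,\infty)$. The smallest $L^p(\Omega)$ error with which $u(T,x)$ can be approximated from $n$ linear functionals of $\xi$, adaptive or not, is bounded above and below by constant multiples of $n^{-5/6}$.
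\end{corollary}

Affine $f$ must be excluded, because then $u(T,x)$ is determined by $u_0$ and one linear functional.

\section{Preliminaries}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on $T,K,m,\cM$ and on the moment considered, but not on $M$ or $N$. In particular $h\asymp N^{-2}$.

Let $X$ be a random variable or a random field on $D$ or $D^2$, and let $a>0$. We write
\begin{itemize}
\item $X=\cO(a)$ if $\sup_z\|X(z)\|_{L^p(\Omega)}\lesssim a$ for every $p<\infty$;
\item $X=\cO_*(a)$ if, in addition, $\|X\|_\infty=\cO(a\sqrt{\log N})$.
\end{itemize}
The letter $\Lambda$ denotes a nonnegative random variable that is $\cO(1)$ and may change from line to line. We use the following rules without comment.
\begin{itemize}
\item Multiplication by $\Lambda$ preserves $\cO(a)$ and $\cO_*(a)$, by H\"older's inequality.
\item If $X=\cO_*(a)$ and $\kappa$ is deterministic with $\sup_z\int|\kappa(z,z')|\,dz'\le a'$, then $\int|\kappa(z,z')X(z,z')|\,dz'=\cO_*(aa')$, by Minkowski's inequality. This applies to $\I$ and to $\PC$.
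\item If $X=\cO_*(N^{-1/2})$, then $\|X\|_\infty\le\Lambda$.
\end{itemize}

With the parabolic distance $d(z,z')=|t-s|^{1/2}+|x-y|$, the standard heat kernel bounds read
\begin{equation}\label{eq:heat}
\|\Gamma_z\|_{L^{8/3}}\lesssim1,\qquad\|\Gamma_z-\Gamma_{z'}\|_{L^1}\lesssim d(z,z'),\qquad\|\Gamma_z-\Gamma_{z'}\|_2\lesssim d(z,z')^{1/2}.
\end{equation}
Functions on $D$ are extended by zero to $t>T$ unless stated otherwise. The adjoint of $\I$ is then $(\I^*g)_s=\int_0^\infty P_rg_{s+r}\,dr$.

We need the following facts about Gaussian measures, for which see \cite{Bo,LT}. Here $\gamma$ is a standard Gaussian vector.
\begin{enumerate}
\item[(G1)] (Dudley's bound and concentration.) Let $X$ be a continuous centred Gaussian field on $D$ or $D^2$ with $\|X(z)\|_{L^2(\Omega)}\le a$ and $\|X(z)-X(z')\|_{L^2(\Omega)}\le aN^3d(z,z')^{1/2}$. Then $X=\cO_*(a)$, with constants depending only on $p$ and $T$. Indeed, the covering numbers at radius $\eps a$ are polynomial in $N/\eps$.
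\item[(G2)] (Poincar\'e's inequality.) $\operatorname{Var}\phi(\gamma)\le\E|\nabla\phi(\gamma)|^2$.
\item[(G3)] (Hypercontractivity.) A polynomial $q$ of degree at most $2$ satisfies $\|q(\gamma)\|_{L^4}\le3\|q(\gamma)\|_{L^2}$, and hence $\|q(\gamma)\|_{L^2}\le9\|q(\gamma)\|_{L^1}$.
\item[(G4)] (Sudakov's bound.) If $k$ centred jointly Gaussian variables have pairwise $L^2$ distances at least $1/2$, then their maximum has expectation $\gtrsim\sqrt{\log k}$.
\item[(G5)] The support of a centred Gaussian measure on a separable Banach space is the closure of its Cameron--Martin space.
\end{enumerate}

The next two lemmas are deterministic and are proved in the Appendix.

\begin{lemma}\label{lem:map}
\begin{enumerate}
\item[(a)] Let $b\le K$ be bounded and measurable on $D$. There are kernels $G_z$ with
\[
e^{-T\|b\|_\infty}\Gamma_z\le G_z\le e^{KT}\Gamma_z,\qquad G_z=\Gamma_z+\I^*(bG_z),
\]
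such that, for bounded $g$, the unique bounded solution of $r=\I(br+g)$ is $r(z)=\langle G_z,g\rangle$.
\item[(b)] For $\zeta\in C(D)$, the equation $V=\I f(\zeta+V)$ has a unique solution $V[\zeta]\in C(D)$, and $\|V[\zeta]\|_\infty\le Te^{KT}\|f(\zeta)\|_\infty$. The map $V$ is $C^1$, and it is $C^2$ if $f$ is. With $G$ the kernel of $b=f'(\zeta+V[\zeta])$,
\begin{align*}
(V'[\zeta]\varphi)(z)&=\langle G_z,b\varphi\rangle,\\
V''[\zeta](\varphi_1,\varphi_2)(z)&=\big\langle G_z,f''(\zeta+V[\zeta])\,(\varphi_1+V'[\zeta]\varphi_1)(\varphi_2+V'[\zeta]\varphi_2)\big\rangle.
\end{align*}
\end{enumerate}
\end{lemma}

In particular $v=V[Z]$. From now on, $G$ denotes the kernel of $f'(u)$.

\begin{lemma}\label{lem:kernels}
For $t\in[t_k,t_{k+1})$, let $\kappa^1_z=\one_{s\ge t_k}S_N\Gamma_z$. Let $\kappa^2_z=(1-S_N)\Gamma_z$, and let $\mathsf s_N$ be the convolution kernel of $S_N$. Uniformly in $z$,
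\begin{gather}
\int_\T|\mathsf s_N(y)|(1+N|y|)\,dy\lesssim1,\qquad\int_D\big(|\kappa^1_z(z')|+|\kappa_z^2(z')|\big)\big(1+Nd(z,z')\big)\,dz'\lesssim N^{-2},\label{eq:k1}\\
\|(1-S_N)P_tu_0\|_\infty\lesssim N^{-1/2}e^{-N^2t}\|u_0\|_{C^{1/2}},\label{eq:k2}\\
\|(1-\PC)\Gamma_z\|_{L^1}\lesssim N^{-2}.\label{eq:k3}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:reg}
We have $\|Z\|_\infty+\|u\|_\infty\le\Lambda$. For $X\in\{Z,u,f(u),f'(u)\}$ and every $N\geq2$,
\[
\frac{X(z)-X(z')}{1+Nd(z,z')}=\cO_*(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:heat}, Kolmogorov's criterion and Lemma~\ref{lem:map}(b). For $X=O$, the quotient is a Gaussian field of variance $\lesssim d/(1+Nd)^2\le N^{-1}$, and (G1) applies by \eqref{eq:heat}. The increments of $P_tu_0$ and of $v=\I f(u)$ are bounded by $\Lambda d^{1/2}\le\Lambda N^{-1/2}(1+Nd)$. This settles $Z$ and $u$. The remaining cases follow from the local Lipschitz bounds on $f$ and $f'$.
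\end{proof}

The approximation properties of $H$ are expressed through the modulus of continuity
\[
\omega_q(g)^2=\int_0^1\Big(\|g(\cdot+\theta h,\cdot)-g\|_{L^q(D)}^2+\|g(\cdot,\cdot+\theta/N)-g\|_{L^q(D)}^2\Big)\,d\theta,\qquad\omega=\omega_2.
\]
A shift of $\Gamma_z$ is again a kernel $\Gamma_{z'}$, so \eqref{eq:heat} gives $\omega(\Gamma_z)\lesssim N^{-1/2}$.

\begin{lemma}\label{lem:H}
For $g\in L^2(D)$,
\[
\|(1-\Pi_H)g\|_2\lesssim\omega(g),\qquad\|(1-\Pi_H)\I^*g\|_2\lesssim N^{-2}\omega(g),\qquad\omega(\I^*g)\lesssim N^{-1}\|g\|_2.
\]
\end{lemma}

\begin{proof}
Let $\Pi^{\rm t}$ project onto the functions that are affine in $t$ on each step. Then $\Pi_H=\Pi^{\rm t}\Pi_N$, so $\|(1-\Pi_H)g\|_2\le\|(1-\Pi^{\rm t})g\|_2+\|(1-\Pi_N)g\|_2$. Let $\bar g$ be the time average of $g$ on each step. Then
\[
\|g-\bar g\|_2^2=\sum_k\frac1h\iint_{t_k<s<s'<t_{k+1}}\|g_{s'}-g_s\|^2_{L^2(\T)}\,ds\,ds'\le\omega(g)^2.
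\]
Since $\int_0^1|e^{2\pi\mathrm ij\theta/N}-1|^2d\theta\ge1$ for $|j|\ge N$, we also have, for $\phi\in L^2(\T)$,
\begin{equation}\label{eq:jackson}
\|(1-\Pi_N)\phi\|_{L^2(\T)}^2\le\int_0^1\|\phi(\cdot+\theta/N)-\phi\|^2_{L^2(\T)}\,d\theta.
\end{equation}
These two bounds prove the first claim.

Now let $\phi=\I^*g$, so that $-\partial_t\phi-\Delta\phi=g$ and $\phi_T=0$. As $2\langle\partial_t\phi,\Delta\phi\rangle=\|\partial_x\phi_0\|^2_{L^2(\T)}\ge0$, we have
\begin{equation}\label{eq:maxreg}
\|\partial_t\phi\|_2^2+\|\Delta\phi\|_2^2\le\|g\|_2^2.
\end{equation}
The third claim follows, because $\omega(\phi)\le h\|\partial_t\phi\|_2+N^{-1}\|\partial_x\phi\|_2$.

The operator $\I^*$ commutes with the shifts in the definition of $\omega$. Hence \eqref{eq:maxreg} also shows that $\omega(\partial_t\phi)$ and $\omega(\Delta\phi)$ are at most $\omega(g)$. Comparing $\phi$ with its piecewise affine interpolant in time, and then using \eqref{eq:jackson}, we get
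\begin{align*}
\|(1-\Pi^{\rm t})\phi\|_2&\le h\|\partial_t\phi-\overline{\partial_t\phi}\|_2\le h\,\omega(g),\\
\|(1-\Pi_N)\phi\|_2&\le N^{-2}\|(1-\Pi_N)\Delta\phi\|_2\le N^{-2}\omega(g).\qedhere
\end{align*}
\end{proof}

Let $Y=O-O^H$. It is independent of $(u_0,O^H)$, and $Y(z)=\xi((1-\Pi_H)\Gamma_z)$. Lemma~\ref{lem:H}, (G1) and \eqref{eq:k2} give
\begin{equation}\label{eq:Y}
\sigma\lesssim N^{-1},\qquad Y=\cO_*(N^{-1/2}),\qquad Z-Z^H=\cO_*(N^{-1/2}).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:upper}

The plan is to show that $v$ and $w$ both solve the same averaged equation, up to an error $N^{-5/2}$. With $\eta$ a standard Gaussian, the averaged nonlinearity is
\[
\bar f(t,a)=\E f\big(a+\sqrt{\sigma(t)}\,\eta\big).
\]
We omit its time argument. It satisfies $\partial_a\bar f\le K$. Uniformly in $t$ and $N$, the functions $\partial_a\bar f$ and $N^{1/2}(\bar f-f)$ grow at most polynomially in $a$.

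\begin{proposition}\label{prop:v}
Under Assumption~\ref{ass}, $v=\I\bar f(Z^H+v)+\cO_*(N^{-5/2})$.
\end{proposition}

In place of a priori bounds for the scheme, we use the time
\[
\tau=T\wedge\min\{t_k:\|v_{t_k}-w_{t_k}\|_\infty>N^{-1/2}\}.
\]
Put $J(t,x)=\one_{t<\tau}$, which is constant on each step, and $U=Z^H+w$.

\begin{proposition}\label{prop:w}
Under Assumption~\ref{ass}, $\|JU\|_\infty\le\Lambda$. Moreover, there is a field $\Psi=\cO_*(N^{-5/2})$ such that $w=\I(J\bar f(U))+\Psi$ on $[0,\tau]\times\T$.
\end{proposition}

We first deduce the theorem from these two propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e=v-w$ and $\bar b=J\int_0^1\partial_a\bar f(U+\theta e)\,d\theta$. Then $\bar b\le K$. Also $\|\bar b\|_\infty\le\Lambda$, since $JU$ and $U+e=Z^H+v$ are bounded by $\Lambda$. Subtracting the two equations gives
\[
e=\I(\bar be)+\Psi\quad\text{on }[0,\tau]\times\T,
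\]
with a new field $\Psi=\cO_*(N^{-5/2})$. So $r=e-\Psi$ solves $r=\I(\bar br+\bar b\Psi)$ there. Lemma~\ref{lem:map}(a) on $[0,\tau]$ gives $|e|\le|\Psi|+\Lambda\,\I|\Psi|$. Therefore
\begin{equation}\label{eq:stopped}
\one_{t\le\tau}\,e=\cO_*(N^{-5/2}).
\end{equation}

If $\tau<T$, then $\|e_\tau\|_\infty>N^{-1/2}$. By \eqref{eq:stopped} and Markov's inequality, $\PP(\tau<T)\lesssim N^{-q}$ for every $q$. The truncation ensures $|F|\lesssim N$, so $\|w\|_\infty\lesssim N$ and $\|e\|_\infty\le\Lambda N$. Hence $\one_{\tau<T}\|e\|_\infty=\cO(N^{-3})$. Together with \eqref{eq:stopped}, this gives $e=\cO_*(N^{-5/2})$, which is \eqref{eq:main1} and \eqref{eq:main2}.

For \eqref{eq:main3}, write $(Z-S_{N'}Z)(t,x)=\int\mathsf s_{N'}(y)\big(Z(t,x)-Z(t,x-y)\big)\,dy$, and apply Lemma~\ref{lem:reg} and the first bound in \eqref{eq:k1} with $N'$ in place of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:v}]
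\emph{Step 1: the derivative of $v$ lies almost in $H$.} Let $b=f'(u)$. We claim that
\begin{equation}\label{eq:key}
\sup_{z\in D}\|(1-\Pi_H)\I^*(bG_z)\|_2\le\Lambda N^{-5/2}.
\end{equation}
Extend $b$ by $b_t=b_T$ for $t>T$. Lemma~\ref{lem:reg} and Minkowski's inequality give $\omega_8(b)=\cO(N^{-1/2})$. By Lemmas~\ref{lem:map}(a) and~\ref{lem:H},
\[
\omega(G_z)\lesssim\omega(\Gamma_z)+N^{-1}\|bG_z\|_2\le\Lambda N^{-1/2}.
\]
Splitting the increments of the product and using H\"older's inequality with $\frac12=\frac38+\frac18$,
\[
\omega(bG_z)\le\|b\|_\infty\,\omega(G_z)+e^{KT}\|\Gamma_z\|_{L^{8/3}}\,\omega_8(b)\le\Lambda N^{-1/2}.
\]
Here $\Lambda$ does not depend on $z$. Now \eqref{eq:key} follows from Lemma~\ref{lem:H}.

\emph{Step 2: resampling.} Let $\tilde\xi$ be an independent copy of $\xi$, and let $\tilde Y(z)=\tilde\xi((1-\Pi_H)\Gamma_z)$. Consider $X=V'[Z]\tilde Y$. Given $(u_0,\xi)$,
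\[
X(z)=\langle bG_z,\tilde Y\rangle=\tilde\xi\big((1-\Pi_H)\I^*(bG_z)\big)
\]
is a centred Gaussian field, whose standard deviation is bounded by \eqref{eq:key}. Since $X=\I(b(X+\tilde Y))$, we also have $|X(z)-X(z')|\le\Lambda\|\tilde Y\|_\infty d(z,z')$. In both bounds, $\Lambda$ is a function of $(u_0,\xi)$. Applying (G1) conditionally gives $X=\cO_*(N^{-5/2})$.

Let $W=Z-Y$ and $\tilde v=V[W+\tilde Y]$, and put
\[
Y_\theta=Y\cos\theta+\tilde Y\sin\theta,\qquad Y'_\theta=-Y\sin\theta+\tilde Y\cos\theta.
\]
For each $\theta$, the triple $(W,Y_\theta,Y_\theta')$ has the law of $(W,Y,\tilde Y)$. So the integrand in
\[
\tilde v-v=\int_0^{\pi/2}V'[W+Y_\theta]\,Y'_\theta\,d\theta
\]
has the law of $X$. By Minkowski's inequality, $\tilde v-v=\cO_*(N^{-5/2})$.

\emph{Step 3: averaging.} We have $W-Z^H=(1-S_N)P_tu_0$, so by \eqref{eq:k2}
\[
|f(W+\tilde Y+\tilde v)-f(Z^H+\tilde Y+v)|\le\Lambda\big(|\tilde v-v|+N^{-1/2}e^{-N^2t}\big).
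\]
Apply $\I$, and use $\tilde v=\I f(W+\tilde Y+\tilde v)$ and Step 2. This gives
\[
v=\I f(Z^H+\tilde Y+v)+\cO_*(N^{-5/2}).
\]
Now take the conditional expectation given $(u_0,\xi)$. It preserves $\cO_*$, and $\tilde Y(t,x)$ is centred Gaussian with variance $\sigma(t)$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:w}]
Let $a,\Xi,R$ be the fields equal to $a_c,\Xi_c,R_c$ on each cell $c$. Let $\cH_k$ be generated by $u_0$, $\xi$ and the variables $(z_c,\eta_c)$ of the steps before $t_k$. On the step $[t_k,t_{k+1})$, the fields $J,a,U^\circ$ are $\cH_k$-measurable, and the variables $(z_c,\eta_c)$ of that step are independent of $\cH_k$.

\emph{Step 1: size of the ingredients.} For $z\in[t_k,t_{k+1})\times[x_i,x_{i+1})$,
\begin{align*}
(a-u)(z)&=(Z^H-Z+w-v)(t_k,x_i)+u(t_k,x_i)-u(z),\\
U^\circ_t-u_t&=Z^H_t-Z_t+P_{t-t_k}(w_{t_k}-v_{t_k})+(t-t_k)f(a_t)-\int_{t_k}^tP_{t-s}f(u_s)\,ds.
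\end{align*}
If $J(z)=1$, then $\|w_{t_k}-v_{t_k}\|_\infty\le N^{-1/2}$. So Lemma~\ref{lem:reg} and \eqref{eq:Y} give
\begin{equation}\label{eq:rough}
J(a-u)=\cO_*(N^{-1/2}),\qquad J(U^\circ-u)=\cO_*(N^{-1/2}).
\end{equation}
The point $z_c$ is uniform on $c$ and independent of $\cH_k$. Moreover $\sigma\lesssim N^{-1}$ and $\max_c|\eta_c|=\cO(\sqrt{\log N})$. Hence also $J(\Xi-a)=\cO_*(N^{-1/2})$. Taylor's formula gives $J|R|\le\Lambda J|\Xi-a|^2$, and so
\begin{equation}\label{eq:R}
JR=\cO(N^{-1}),\qquad JR=\cO_*(N^{-1/2}).
\end{equation}
Inserting these bounds in \eqref{eq:F} shows that $J(\tilde F-f(u))=\cO_*(N^{-1/2})$. In particular $\|J\tilde F\|_\infty\le\Lambda$. Before time $\tau$, the truncation therefore acts only if this $\Lambda$ exceeds $N$, whence
\begin{equation}\label{eq:trunc}
\|J(F-\tilde F)\|_\infty\le\Lambda\one_{\Lambda>N}\le\Lambda^4N^{-3}.
\end{equation}

\emph{Step 2: the predictor and the spectral cut-off.} Put $F^\tau=JF+(1-J)f(u)$. By Step 1 and Lemma~\ref{lem:reg},
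\[
\frac{F^\tau(z')-f(u(z))}{1+Nd(z,z')}=\cO_*(N^{-1/2}).
\]
So \eqref{eq:k1} gives, for $l=1,2$,
\[
\Psi^l(z):=\int_D\kappa^l_z(z')\big(F^\tau(z')-f(u(z))\big)\,dz'=\cO_*(N^{-5/2}).
\]
The kernel $\kappa^1_z$ has integral $t-t_k$. Therefore \eqref{eq:pred}, \eqref{eq:w} and \eqref{eq:rough} give
\begin{equation}\label{eq:prederr}
J(U-U^\circ)=J\Psi^1+J(t-t_k)\big(f(u)-f(a)\big)=\cO_*(N^{-5/2}).
\end{equation}
In particular $\|JU\|_\infty\le\Lambda$. The kernel $\kappa^2_z$ has integral zero, so
\[
w=\I(JF)-\Psi^2\quad\text{on }[0,\tau]\times\T.
\]
It remains to show that $\I(JF-J\bar f(U))=\cO_*(N^{-5/2})$.

\emph{Step 3: the quadrature.} With $\mathsf M=J(\tilde F-\PC\bar f(U^\circ))$, write
\[
JF-J\bar f(U)=J(F-\tilde F)+J\big(\bar f(U^\circ)-\bar f(U)\big)+J(\PC-1)\bar f(U^\circ)+\mathsf M.
\]
The first two terms are $\cO_*(N^{-5/2})$ by \eqref{eq:trunc} and \eqref{eq:prederr}. For the third, note that $\PC$ is self-adjoint, commutes with $J$ and fixes $f(a)$. Applying $\I$ to this term thus gives
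\[
\big\langle(\PC-1)\Gamma_z,\;J(\bar f(U^\circ)-f(a))\big\rangle=\cO_*(N^{-2}N^{-1/2}),
\]
by \eqref{eq:k3} and \eqref{eq:rough}.

For $\mathsf M$, fix a cell $c$ in the step $[t_k,t_{k+1})$. The average of $R_c$ over $\eta_c$ is the value at $z_c$ of
\[
\bar f(U^\circ)-f(a_c)-f'(a_c)(U^\circ-a_c).
\]
Averaging also over $z_c$ turns the last term of \eqref{eq:F} into the projection $\PC$ of this function. Hence $\E[J\tilde F\,|\,\cH_k]=J\PC\bar f(U^\circ)$ on $c$. In other words, $\mathsf M|_c$ is $J$ times the last term of \eqref{eq:F}, minus the conditional expectation of this product. By \eqref{eq:R}, $\sup_c|\mathsf M|=\cO(N^{-1})$, where the supremum is over the points of the single cell $c$.

Order the cells first by time and then by position. For deterministic $g\in L^2(D)$, the integrals $\int_cg\,\mathsf M$ are then martingale differences. Each cell has area $h/N\lesssim N^{-3}$, so Burkholder's inequality gives, for $p\ge2$,
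\[
\|\langle g,\mathsf M\rangle\|_{L^p(\Omega)}\lesssim N^{-1}\Big(\sum_c\|g\|_{L^1(c)}^2\Big)^{1/2}\lesssim N^{-5/2}\|g\|_2.
\]
Take $g=\Gamma_z-\Gamma_{z'}$. By \eqref{eq:heat} and Kolmogorov's criterion, $\|\I\mathsf M\|_\infty=\cO(N^{-5/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:old}]
The space $H$ entered the preceding proof only through translation invariance, the bound $\sigma\lesssim N^{-1}$ and \eqref{eq:key}. The space $H_0$ is translation invariant. For $t\in[t_k,t_{k+1}]$, the function $\one_{s<t_k}\Pi_N\Gamma_z$ lies in $H_0$, so
\[
\|(1-\Pi_{H_0})\Gamma_z\|_2\le\|(1-\Pi_N)\Gamma_z\|_2+\|\one_{s\ge t_k}\Gamma_z\|_2\lesssim N^{-1/2}.
\]
For $\phi=\I^*g$ and $s\in[t_k,t_{k+1})$,
\[
\phi_s-P_{t_{k+1}-s}\Pi_N\phi_{t_{k+1}}=(1-\Pi_N)\phi_s+\Pi_N\int_s^{t_{k+1}}P_{r-s}g_r\,dr.
\]
With \eqref{eq:maxreg}, this gives $\|(1-\Pi_{H_0})\I^*g\|_2\lesssim N^{-2}\|g\|_2$. So \eqref{eq:key} holds with $N^{-2}$ in place of $N^{-5/2}$, and the same proof yields $v-w=\cO_*(N^{-2})$. Finally, $\|(1-\Pi_{N'})Z_t\|_{L^2(\T)}=\cO((N')^{-1/2})$ by \eqref{eq:jackson} and Lemma~\ref{lem:reg}.
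\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We reveal all of the noise except for $L^3$ localised Gaussian coordinates, where $L$ is so large that the observations determine only a small fraction of them. In this section, constants may also depend on $f$, $\mu$ and the law of $u_0$, but not on $L$ or $\cG$.

Divide $D_0=[T/4,T/2]\times\T$ into $L^3$ cells $c$ of size $\frac{T}{4L^2}\times\frac1L$, with lower corners $(t_c,x_c)$. Fix nonnegative $\beta_1\in C_c^\infty(0,T/4)$ and $\beta_2\in C_c^\infty(0,1)$ such that $\beta(t,x)=\beta_1(t)\beta_2(x)$ satisfies $\|(\partial_t-\Delta)\beta\|_{L^2}=1$. Put
\[
\varphi_c(t,x)=L^{-1/2}\beta\big(L^2(t-t_c),L(x-x_c)\big),\qquad\psi_c=(\partial_t-\Delta)\varphi_c,\qquad\gamma_c=\xi(\psi_c).
\]
The $\psi_c$ are orthonormal, and $\I\psi_c=\varphi_c$. The $\varphi_c$ have disjoint supports and $\|\varphi_c\|_2^2\asymp L^{-4}$, so
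\begin{equation}\label{eq:bessel}
\sum_c\langle g,\varphi_c\rangle^2\lesssim L^{-4}\|g\|_{L^2(D_0)}^2.
\end{equation}
Let $\xi^\perp(g)=\xi(g)-\sum_c\gamma_c\langle g,\psi_c\rangle$ and $\cK=\sigma(\vartheta,\xi^\perp)$. Then $\gamma$ is a standard Gaussian vector independent of $\cK$, and
\[
Z=Z^\perp+\sum_c\gamma_c\varphi_c
\]
with $Z^\perp$ measurable with respect to $\cK$.

\begin{lemma}\label{lem:cond}
Given $\cK\vee\cG$, the vector $\gamma$ is Gaussian, and its covariance $Q$ is an orthogonal projection. The rank of $1-Q$ is at most $n$, $2ML$ or $NL^2$ in the cases \textup{(A)}, \textup{(B)} or \textup{(C)}, respectively.
\end{lemma}

\begin{proof}
Given $\cK$ and the earlier observations, observing $\xi(g)$ amounts to observing one linear functional $\langle\gamma,y\rangle$. Conditioning on it turns a Gaussian law whose covariance is a projection $Q$ into a Gaussian law whose covariance is the projection onto $\operatorname{ran}Q\cap y^\perp$. Case (A) follows by induction.

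In case (B), the part of each profile that depends on $\gamma$ is linear in $\gamma$. It lies in the span of the $2L$ functions $\beta_2(L(x-x_c))$ and $\beta_2''(L(x-x_c))$. In case (C), the corresponding part of each trajectory lies in the span of the $L^2$ functions $\beta_1(L^2(t-t_c))$.
\end{proof}

Given $\eps>0$ and $L_0$, we can therefore choose $L\ge L_0$ such that
\begin{equation}\label{eq:L}
\operatorname{rank}(1-Q)\le\eps L^3\qquad\text{and}\qquad L^{-5/2}\asymp\delta,
\end{equation}
with constants depending only on $\eps$ and $L_0$. So it suffices to find $\eps>0$ such that, for all large $L$, the rank bound in \eqref{eq:L} forces an error $\gtrsim L^{-5/2}$ in (i) and $\gtrsim L^{-5/2}\sqrt{\log L}$ in (ii).

\begin{lemma}\label{lem:support}
For all $y_*\in\R$ and $\lambda>0$, the event $\{|u-y_*|\le\lambda\text{ on }D_0\}$ has positive probability.
\end{lemma}

\begin{proof}
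Condition on $u_0$. Let $u^*_t=u_0+\min(4t/T,1)(y_*-u_0)$ and $\zeta=u^*-\I f(u^*)-P_tu_0$. The function $\zeta$ is continuous and vanishes at $t=0$. If $O=\zeta$, then $u=u^*$, which equals $y_*$ on $D_0$. The Cameron--Martin space of $O$ contains all smooth functions vanishing at $t=0$. By (G5), $\zeta$ lies in the support of $O$, and the continuity of $V$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Conditionally on $\cK$, regard $\Phi=\int u_T\,d\mu$ as a function of $\gamma$. By Lemma~\ref{lem:map} it is $C^2$, with derivatives of polynomial growth, and
\[
\partial_c\partial_{c'}\Phi=\int_D\rho\,(\varphi_c+r_c)(\varphi_{c'}+r_{c'}),
\]
where
\[
\rho=f''(u)\int_\T G_{(T,x)}\,\mu(dx),\qquad r_c(z)=\langle G_z,f'(u)\varphi_c\rangle.
\]
The upper bound on $G$ gives $\|\rho\|_{L^1(D)}+\|\rho\|_{L^\infty(D_0)}\le\Lambda$. The lower bound on $G$, and Lemma~\ref{lem:support} at a point with $f''(y_*)\ne0$, give $\E\|\rho\|_{L^2(D_0)}>0$.

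\emph{Step 1: the Hessian is almost diagonal.} By \eqref{eq:bessel}, $\sup_z\sum_cr_c(z)^2\le\Lambda L^{-4}$. Hence
\begin{align*}
\sum_{c,c'}\langle\rho r_{c'},\varphi_c\rangle^2&\lesssim L^{-4}\int_{D_0}\rho^2\sum_{c'}r_{c'}^2\le\Lambda L^{-8},\\
\sum_{c,c'}\Big(\int_D\rho\,r_cr_{c'}\Big)^2&\le\Big(\int_D|\rho|\sum_cr_c^2\Big)^2\le\Lambda L^{-8}.
\end{align*}
Let $A[g]$ be the diagonal matrix with entries $\int g\varphi_c^2$. We have shown that the Hilbert--Schmidt norm of $\nabla^2\Phi-A[\rho]$ is at most $\Lambda L^{-4}$. Moreover,
\begin{equation}\label{eq:A}
\|A[g]\|_{\rm op}\lesssim L^{-4}\|g\|_{L^\infty(D_0)},\qquad\|A[g]\|_{\HS}\lesssim L^{-5/2}\|g\|_{L^2(D_0)}.
\end{equation}
There is also $c_1>0$ such that
\begin{equation}\label{eq:Alim}
L^{5/2}\|A[g]\|_{\HS}\to c_1\|g\|_{L^2(D_0)}\qquad\text{as }L\to\infty.
\end{equation}
For continuous $g$ this is the convergence of Riemann sums, and \eqref{eq:A} extends it to all $g\in L^2(D_0)$.

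\emph{Step 2: $\Phi$ is almost quadratic.} Let $\rho^\perp=\E[\rho\,|\,\cK]=\E[\rho\,|\,u_0,\xi^\perp]$. We claim that $\rho^\perp\to\rho$ in $L^2(\Omega\times D_0)$. For smooth $g$, integration by parts and \eqref{eq:bessel} give
\[
\E|\xi(g)-\xi^\perp(g)|^2=\sum_c\langle(\partial_t+\Delta)g,\varphi_c\rangle^2\to0.
\]
So $\E[X\,|\,u_0,\xi^\perp]\to X$ in $L^2(\Omega)$ whenever $X$ is a bounded Lipschitz function of $u_0$ and finitely many such $\xi(g)$. These $X$ are dense among the square integrable functions of $(u_0,\xi)$. Thus $\rho^\perp(z)\to\rho(z)$ in $L^2(\Omega)$ for $z\in D_0$, and dominated convergence proves the claim.

Put $A=A[\rho^\perp]$, which is $\cK$-measurable. By Step 1 and the claim,
\[
\E\|\nabla^2\Phi-A\|_{\HS}^2=o(L^{-5}),\qquad L^{5/2}\,\E\|A\|_{\HS}\to c_1\E\|\rho\|_{L^2(D_0)},\qquad\E\|A\|_{\rm op}\lesssim L^{-4}.
\]
For a function $\phi$ of $\gamma$, two applications of (G2) give
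\[
\E\big|\phi-\E\phi-\langle\E\nabla\phi,\gamma\rangle\big|^2\le\E|\nabla\phi-\E\nabla\phi|^2\le\E\|\nabla^2\phi\|^2_{\HS}.
\]
Apply this, conditionally on $\cK$, to $\phi=\Phi-\frac12\langle A\gamma,\gamma\rangle$. We obtain a quadratic polynomial $q$, with $\cK$-measurable coefficients and Hessian $A$, such that
\begin{equation}\label{eq:quad}
\E|\Phi-q(\gamma)|=o(L^{-5/2}).
\end{equation}
None of these limits involves $\cG$.

\emph{Step 3: a quadratic form cannot be recovered.} Condition on $\cK\vee\cG$. By Lemma~\ref{lem:cond}, $q(\gamma)-\tilde\Phi$ is then a quadratic polynomial, with Hessian $QAQ$, of a standard Gaussian vector. Its variance is at least $\frac12\|QAQ\|_{\HS}^2$. By (G3),
\[
\E|q(\gamma)-\tilde\Phi|\ge\tfrac1{13}\,\E\|QAQ\|_{\HS}.
\]
The matrix $A-QAQ=(1-Q)A+QA(1-Q)$ is a sum of two matrices of rank at most $\eps L^3$. Hence
\[
\|QAQ\|_{\HS}\ge\|A\|_{\HS}-2\sqrt\eps\,L^{3/2}\|A\|_{\rm op}.
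\]
Combining this with Step 2,
\[
L^{5/2}\,\E|\Phi-\tilde\Phi|\ge\tfrac1{13}\big(c_1\E\|\rho\|_{L^2(D_0)}-C\sqrt\eps\big)-o(1).
\]
For small $\eps$ and large $L$, the right-hand side is bounded below by a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Take $\eps=1/2$. Let $\gamma'$ be a conditionally independent copy of $\gamma$ given $\cK\vee\cG$. Let $u',v'$ be the solutions with $\gamma'$ in place of $\gamma$. The pairs $(v,\tilde v)$ and $(v',\tilde v)$ have the same law, so
\[
\E\|v-v'\|_\infty\le2\,\E\|v-\tilde v\|_\infty.
\]

We first estimate $\Theta=\max_c|\gamma_c-\gamma_c'|$. Conditionally, $\gamma-\gamma'$ is centred Gaussian with covariance $2Q$. Since $\operatorname{tr}Q\ge L^3/2$, at least $L^3/3$ indices satisfy $Q_{cc}\ge1/4$. Each row of $Q$ has Euclidean norm at most $1$, so at most $64$ of its entries exceed $1/8$ in modulus. Choosing greedily, we find at least $L^3/192$ indices with $Q_{cc}+Q_{c'c'}-2Q_{cc'}\ge1/4$ for all distinct $c,c'$ among them. By (G4), the conditional mean of $\Theta$ is $\gtrsim\sqrt{\log L}$. By (G2), its conditional variance is at most $2$. Together with a union bound, this gives $c_2>0$ such that
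\begin{equation}\label{eq:Theta}
\PP\big(c_2\sqrt{\log L}\le\Theta\le L^{1/4}\big)\to1\qquad\text{as }L\to\infty,
\end{equation}
uniformly in $\cG$.

Choose $y_*$ and $\lambda>0$ such that $|f'|\ge\lambda$ on $[y_*-2\lambda,y_*+2\lambda]$. Let $E$ be the intersection of the events in Lemma~\ref{lem:support} and \eqref{eq:Theta}. Its probability is bounded below for large $L$. It remains to show that $\|v-v'\|_\infty\gtrsim L^{-5/2}\sqrt{\log L}$ on $E$.

We may assume $\|v-v'\|_\infty\le\lambda/2$. For large $L$, the identity
\[
u-u'=v-v'+\sum_c(\gamma_c-\gamma'_c)\varphi_c
\]
then gives $\|u-u'\|_\infty\le\lambda$ on $E$. Thus $f(u)-f(u')=b\,(u-u')$, where on $D_0$ the function $b$ has constant sign and $\lambda\le|b|\lesssim1$. Testing the equation $(\partial_t-\Delta)(v-v')=b\,(u-u')$ against $\varphi_c$ yields
\[
(\gamma_c-\gamma'_c)\int_Db\,\varphi_c^2=-\big\langle v-v',(\partial_t+\Delta+b)\varphi_c\big\rangle.
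\]
Here $|\int b\varphi_c^2|\gtrsim L^{-4}$ and $\|(\partial_t+\Delta+b)\varphi_c\|_{L^1}\lesssim L^{-3/2}$. Therefore $\|v-v'\|_\infty\gtrsim L^{-5/2}\Theta$, as required.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:map}]
(a) Let $B$ be the bridge, from $y$ at time $s$ to $x$ at time $t$, of the Brownian motion on $\T$ with generator $\Delta$. Define
\[
G_z(s,y)=\Gamma_z(s,y)\,\E\exp\int_s^tb(r,B_r)\,dr.
\]
The two bounds are immediate. Expanding the exponential shows that $G$ is the kernel of the convergent series $\sum_{l\ge0}(\I b)^l\I$. This gives both the identity for $G_z$ and the solution formula. Uniqueness follows from Gr\"onwall's lemma.

(b) Local existence and uniqueness follow from the contraction principle. On the interval of existence, $f(\zeta+V)=f(\zeta)+\tilde bV$ with some bounded $\tilde b\le K$. So (a) gives the stated bound, and with it global existence. The map $(\zeta,V)\mapsto V-\I f(\zeta+V)$ is as many times continuously differentiable on $C(D)^2$ as $f$ is on $\R$. Its derivative in $V$ is invertible by (a). The implicit function theorem gives the regularity of $V$, and differentiating the equation gives the formulas.
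\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernels}]
Write $|\phi|_N=\int_\T|\phi(y)|(1+N|y|)\,dy$. This norm is submultiplicative under convolution. The kernel $\mathsf s_N$ is the periodisation of $N\check\chi(N\cdot)$, so $|\mathsf s_N|_N\lesssim1$. Also $|p_t|_N\lesssim1+N\sqrt t$. This proves the bound for $\kappa^1$. For $t\le N^{-2}$, it also proves
\begin{equation}\label{eq:kt}
|(1-S_N)p_t|_N\lesssim e^{-N^2t}.\tag{A.1}
\end{equation}
For $t\ge N^{-2}$, the kernel $(1-S_N)p_t$ is the periodisation of $N\check\phi(N\cdot)$, where
\[
\phi(\zeta)=(1-\chi(\zeta))\,e^{-4\pi^2\zeta^2N^2t}.
\]
As $\phi$ vanishes on $[-1/2,1/2]$, its derivatives of order at most $3$ have $L^1$ norm $\lesssim e^{-N^2t}$. Hence $|\check\phi(y)|\lesssim e^{-N^2t}(1+|y|)^{-3}$, and \eqref{eq:kt} holds for all $t$. Integrating in time gives the bound for $\kappa^2$. The bound \eqref{eq:k2} follows because $(1-S_N)p_t$ has mean zero and $|y|^{1/2}\le N^{-1/2}(1+N|y|)$.

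For \eqref{eq:k3}, note that $\PC$ is bounded on $L^1(c)$ and on $L^\infty(c)$, uniformly in $c$. So the steps within distance $h$ of $t$ contribute $\lesssim h$, and later steps contribute nothing. On an earlier cell, Taylor's formula gives
\begin{align*}
|(1-\PC)\Gamma_z|(s,y)&\lesssim\sup_c\big(N^{-3}|\partial_y^3\Gamma_z|+hN^{-1}|\partial_s\partial_y\Gamma_z|+h^2|\partial_s^2\Gamma_z|\big)\\
&\lesssim\Big(\frac h{t-s}\Big)^{3/2}p_{C(t-s)}(x-y),
\end{align*}
by the Gaussian bounds on the derivatives of $p$. The integral over $t-s\ge h$ is $\lesssim h$.
\end{proof}

\begin{proof}[Details for Remark \ref{rem:cost}]
We assign unit cost to arithmetic, to evaluating $f$, $f'$, elementary functions and the error function, and to drawing a random number. As in \cite{DGK}, the Fourier coefficients of $u_0$ are taken as given.

On each step, the $j$th Fourier coefficients of $Z^H$, $P_{t-t_k}w_{t_k}$ and $w$ are explicit combinations of $1,t,t^2$ and $e^{-4\pi^2j^2t}$. Passing between Fourier coefficients and cell moments takes a bounded number of fast Fourier transforms of length $N$. So \eqref{eq:pred}, \eqref{eq:F} and \eqref{eq:w} cost $O(N\log N)$ per step, once the values $\Xi_c$ are known.

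These values need only be approximate. Suppose that they are computed from the data available at that step, with errors whose maximum is $\cO(N^{-3})$. Keep the exact formula \eqref{eq:F} as the definition of $\tilde F$. Then the computed $F$ still satisfies $\|J(F-\tilde F)\|_\infty\le\Lambda N^{-3}$ and $|F|\lesssim N$, and the proof used nothing else about $F$.

To reach this accuracy, write $\sigma(t)=\int_0^tp_{2s}(0)\,ds-\E\,O^H(t,0)^2$, and let $q=\lceil\log N\rceil$. The integral is a series of error functions with Gaussian tails, which we truncate after $q$ terms. Now consider $Z^H+P_{t-t_k}w_{t_k}$ and $\E\,O^H(t,0)^2$. Their frequencies are at most $N$, and $\|w\|_\infty\lesssim N$. So on each step their derivatives $\partial_t^l\partial_x^{l'}$ are bounded by $\Lambda N^C(CN^2)^l(CN)^{l'}$. Their Taylor polynomials of degree $q$ at the corner of a cell have error at most $\Lambda N^CC^q/q!$, which is smaller than any power of $N^{-1}$. The Taylor coefficients for all cells of a step cost $O(q^2)$ fast Fourier transforms. The total cost is $O(MN\log^3N)$.

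Finally, $Z$ is sampled on the grid by aliasing, as in \cite{DG,AGK}. For $|j|\le N$, the Ornstein--Uhlenbeck increment of mode $j$ over a step is drawn jointly with the observed functionals of that mode and step. The modes $N<|j|\le qN$ are independent Ornstein--Uhlenbeck processes. In the remaining modes we replace $Z_{t_{k+1}}$ by $O_{t_{k+1}}-P_hO_{t_k}$. The resulting error is smaller than any power of $N^{-1}$, because $P_h$ damps these modes by at least $e^{-q^2N^2h}$. These increments are independent in $k$, and their restrictions to the grid are stationary Gaussian vectors. Each takes one fast Fourier transform.
\end{proof}

\end{document}
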